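# Infinitely Many Hyperbolic Plateaus and Closed-Form Escape Rates in Chaotic Hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escape rates of classical hydrogen in parallel electric and magnetic fields have been computed numerically from periodic orbits on two hyperbolic plateaus. We prove that at every scaled magnetic field $B>0$ there are infinitely many such plateaus. They cover the high-energy axis apart from gaps whose lengths tend to zero. On the $N$th plateau the entire trapped set is a uniformly hyperbolic full shift on $2N+1$ symbols. We sum over all of its periodic orbits and obtain the discrete and continuous escape rates, with error bounds, from an explicit finite matrix. Each gap contains an interval on which both rates vanish. Finally, at the previously studied field $B=3.5$, we prove that both rates fall to zero at an energy between $1$ and $1.25$, where the orbit along the field axis has multiplier $-1$.

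> A fast electron in parallel fields stays bound only if it repeatedly passes very near the nucleus. Between passages it follows one of a few closed paths fixed by the external fields, and at each passage Rutherford scattering sends it onto another. We show that every sequence of these paths occurs exactly once and that there is no other bound motion. The ionization rate can then be written down without computing a trajectory.

## I. Introduction

Periodic orbit theory expresses the escape rate of an open hyperbolic system through the periods and multipliers of its cycles [1]. To apply it, one must know that the trapped set is hyperbolic and that no cycles are missing. For atomic Hamiltonians this knowledge is usually numerical, as in the study of hydrogen in a pure magnetic field in Ref. [2].

In parallel fields, bifurcating closed orbits shape the absorption spectrum [3], and stable orbits can suppress ionization [4]. Custodio, Sattari, and Mitchell [5] numerically located two *hyperbolic plateaus* at $B=3.5$, that is, energy ranges with purely hyperbolic dynamics and a finite symbolic description. The upper one carries a full shift on three symbols. They computed escape rates from about $10^4$ periodic orbits. They also observed a sudden fall of the rate at the top of the upper plateau and left its cause open.

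Rigorous results exist in related settings. Turaev and Shilnikov [6] and Bolotin and MacKay [7] construct hyperbolic sets near a fixed finite family of homoclinic or collision orbits. Knauf [8] describes all bounded orbits of the $n$-centre problem at high energy. Knauf and Krapf [9] approximate the escape rate of that problem by a finite Perron–Frobenius problem, and we follow their strategy. The closed orbits we need are those found by Peters, Jaffé, and Delos [10] for photodetachment.

The constructions of Refs. [6,7] suit the limit $B\to0$ with $B\sqrt E$ fixed, and they describe only a neighborhood of the chosen orbits. They do not cover fixed $B$. There the number of closed orbits grows with $E$, the smallest deflection angle tends to zero, and new closed orbits are born degenerate.

This paper gives estimates that are uniform in the number of closed orbits and apply to the whole trapped set. Put $E_N=\pi^2N^2/(2B^2)$. For fixed $B$ and large $N$, we show that the interval $(E_N,E_{N+1})$, shortened at each end by $O((\log N/N)^{2/3})$, is a plateau with $2N+1$ symbols. The escape rate per iterate is

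$$
\gamma_d=\tfrac12\log(2E)+3\log\frac{\pi}{B}-\log\kappa+O\!\left(\frac{\log E}{d^{3/2}\sqrt E}\right). \tag{1}
$$

Here $d=\min\{1,\min_n|E-E_n|\}$, and $\kappa\in(0.2842,0.2848)$ is the norm of the infinite matrix

$$K_{nm}=\frac1{\sqrt{nm}\,(n+m)^2},\qquad n,m\ge1 .$$

We do not evaluate the energy at which these results begin to hold, so they do not certify the numerical values of Ref. [5] at $E=1$. Our result on the fall of the rate at $B=3.5$ involves no asymptotics.

Section II introduces the model, and Sect. III lists the closed orbits. Section IV defines a surface of section at the nucleus and follows trajectories away from it. Section V derives the symbolic dynamics, and Sect. VI the escape rates. Section VII locates the plateaus at fixed $B$. Section VIII treats the top of the plateau of Ref. [5].

## II. Scaled and Regularized Equations of Motion

As in Ref. [5], we take $L_z=0$ and scale the electric field to one:

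$$
H=\tfrac12(p_x^2+p_z^2)-\frac1r+z+\tfrac18B^2x^2=E. \tag{2}
$$

Here $x$ is the signed distance from the axis. Collisions are regularized by

$$Z=z+ix=U^2/2,\qquad U=u+iv,\qquad ds/dt=1/(2r),$$

with $(U,U_s)$ and $(-U,-U_s)$ identified. The map $\mathcal M$ of Ref. [5] sends $(v,p_v)$ from one zero of $u$ to the next.

The part $z\ge-1$ of the regularized energy surface is compact. An orbit that leaves it never returns, because $\ddot z<0$ for $z<-1$. The *trapped set* consists of the orbits that lie in this part at all times. Let $m(s)$ be the Liouville volume that survives there for time $s$, and let $m_n$ be the area on the section that survives $n$ iterates of $\mathcal M$. The escape rates are

$$\gamma=-\limsup_{s\to\infty}s^{-1}\log m(s),\qquad \gamma_d=-\limsup_{n\to\infty}n^{-1}\log m_n .$$

Until the end of Sect. VI we multiply lengths by $B^2/4$ and physical times by $B/2$. With $V=p_z+ip_x$, Eq. (2) becomes

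$$
\tfrac12|V|^2+z+\tfrac12x^2-\frac\mu r=\tfrac12k^2,\qquad \mu=\frac{B^4}{16},\qquad k=\frac B2\sqrt{2E}.
$$

Define

$$
\nu=\frac{2k}\pi,\qquad N=\lfloor\nu\rfloor,\qquad \varepsilon=\frac\mu k=\frac{B^3}{8\sqrt{2E}},\qquad \sigma=\varepsilon\log\Big(2+\frac k\varepsilon\Big),
$$

$$
\delta^2=\min\Big\{1,\ \min_{n\ge1}\big|k^2-(n\pi/2)^2\big|\Big\},\qquad \Delta=\sigma/\delta^3 .
$$

Our standing hypothesis is

$$
\nu>1,\qquad\delta>0,\qquad\Delta\le\Delta_0. \tag{H}
$$

The proofs use a large constant $\tau_0$, then small constants $c$ and $R$, and finally a small constant $\Delta_0$, chosen in that order. Through Sect. VI, these constants and those implied by $O(\cdot)$ and $\lesssim$ are independent of $E$ and $B$.

Let $\tau=ks$, which is $\sqrt{2E}$ times the original time $s$. Set

$$\eta=\tfrac12(U+U_\tau),\qquad \xi=\tfrac12(U-U_\tau),\qquad W=\tfrac12(u^4-v^4)+\tfrac12u^2v^2(u^2+v^2).$$

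With $\nabla W=W_u+iW_v$, the equations of motion and the energy relation are

$$
\eta_\tau=\eta-\frac{\nabla W}{2k^2},\qquad \xi_\tau=-\xi+\frac{\nabla W}{2k^2},\qquad -2k^2\,\xi\cdot\eta+W=2\mu. \tag{3}
$$

We also use

$$G=rV+kZ=kU\eta,\qquad \hat V=V-2\mu/\bar G .$$

Without external fields, $\hat V$ is the outgoing asymptotic velocity of the Kepler hyperbola. Equation (3) gives $G_\tau=2k\eta^2-U\nabla W/(2k)$. Together with $V=kU_\tau/\bar U$, this yields the exact identities

$$
\hat V=k\frac{\eta}{\bar\eta}-\frac W{\bar G},\qquad
\frac{dZ}{dt}=\hat V+\frac{2\mu}{\bar G},\qquad
\frac{d\hat V}{dt}=-1-ix-\frac{\mu\,\overline{\nabla W}}{U\bar G^2}. \tag{4}
$$

The Coulomb force has cancelled from the last equation.

## III. Closed Orbits and the Escape Matrix

When $\mu=0$, an electron launched from the origin at angle $\beta$ to the $z$ axis follows

$$
Z^0(t)=pt-\tfrac12t^2+iq\sin t,\qquad p=k\cos\beta,\quad q=k\sin\beta .
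$$

For $p>0$ it returns to the origin, at $t=2p$, exactly when $q\sin2p=0$. This gives the $2N+1$ closed orbits of Ref. [10]. We label them by $a\in\{-N,\dots,N\}$:

$$
(p_0,q_0)=(k,0),\qquad p_a=\frac{|a|\pi}2,\quad q_a=\operatorname{sgn}(a)\sqrt{k^2-p_a^2}\quad(a\ne0).
$$

Orbit $a$ leaves at the angle $\theta_a\in(-\pi/2,\pi/2)$ defined by $ke^{i\theta_a}=p_a+iq_a$. It comes back from the direction $\theta_{a'}$, where $a'=(-1)^{a+1}a$. Orbit $0$ is the *uphill orbit*. Put

$$d_0=k^2\sin2k,\qquad d_a=2p_aq_aq_{a'}\ \ (a\neq0),\qquad D_a=|d_a| .$$

We have $p_a\ge\pi/2$, $|q_a|\ge\delta$ for $a\ne0$, and $|\sin 2k|\gtrsim\delta^2/k$. Therefore

$$
k\lesssim p_a(1+|q_a|),\qquad D_a\gtrsim\delta^2p_a(1+|q_a|)^2,\qquad p_a|q_a|\gtrsim k\delta\ \ (a\ne0). \tag{5}
$$

The escape rates will be expressed through the matrices

$$
A_{ab}=\frac{\varepsilon}{2\sqrt{D_aD_b}\,\cos^2\frac{\theta_a-\theta_b}2},\qquad
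S_{ab}=\log\Big(\frac{2k^2}{\varepsilon}\cos\frac{\theta_a-\theta_b}2\Big)+\frac{J_a+J_b}2 . \tag{6}
$$

Here $r_a(t)=|Z^0(t)|$ on orbit $a$, and

$$J_a=\lim_{t\to0}\Big[\log t+\int_t^{p_a}\frac{k\,dt'}{r_a(t')}\Big].$$

## IV. Surface of Section at the Nucleus

### A. Coordinates and area

Since $k>\pi/2$,

$$
\frac{d^2r^2}{dt^2}=2\Big(k^2+\frac\mu r-3z-2x^2\Big)\ge k^2\qquad\text{for } r\le k/5. \tag{7}
$$

Each visit to the disk $r<R$ therefore contains exactly one minimum of $r$, which we call a *pericenter*. At a pericenter $|\xi|^2=|\eta|^2=:\ell$, and the energy relation gives $\ell=O(R)$.

We use the incoming and outgoing directions $\alpha=2\arg\xi$ and $\beta=2\arg\eta$ as coordinates. A pair $(\alpha,\beta)\in(-\pi/2,\pi/2)^2$ is *admissible* if $k\cos\alpha\ge1/30$ and $k\cos\beta\ge1/30$. For such a pair,

$$\chi:=\cos\frac{\beta-\alpha}2\ge\frac{\cos\alpha+\cos\beta}2\ge\frac1{30k}.$$

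Write $\eta=\sqrt\ell\,e^{i\beta/2}$ and $\xi=\mp\sqrt\ell\,e^{i\alpha/2}$. The energy relation becomes $\pm2k^2\chi\ell+W=2\mu$, where $W=O(\ell^2)$ is a polynomial in $\ell$. This forces the upper sign, and there is a unique small root:

$$
\ell=\frac{\varepsilon}{k\chi}\big(1+O(\varepsilon/k)\big),\qquad \frac\varepsilon k\lesssim\ell\lesssim\frac{\varepsilon}{k\cos\beta}. \tag{8}
$$

Thus each admissible pair labels exactly one pericenter. By Rouché's theorem, the first formula in (8) extends holomorphically to complex angles within $c/k$ of an admissible pair.

The symplectic form is $\Omega=dp_x\wedge dx+dp_z\wedge dz=-2k\,d(\xi\cdot d\eta)$. On the section it equals $\varpi\,d\alpha\wedge d\beta$, with

$$
\varpi=\frac k2\Big[\ell\chi+(\ell_\beta-\ell_\alpha)\sin\frac{\beta-\alpha}2\Big]=\frac{\varepsilon}{2\chi^2}\big(1+O(\varepsilon)\big). \tag{9}
$$

The last step uses (8) and Cauchy's estimate for the derivatives of its error term. The leading term is the planar Rutherford cross section.

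### B. Trajectories leaving the section

Let $X(t;\alpha,\beta)$ be the state at physical time $t$ after the pericenter $(\alpha,\beta)$.

**Lemma 1.** *Let $(\alpha_*,\beta_*)$ be admissible, and put $p_*=k\cos\beta_*$. Then $X$ is holomorphic for angles within $c/k$ of $(\alpha_*,\beta_*)$ and $t$ within $c/k$ of $[p_*/2,3p_*/2]$. On this domain, with $p=k\cos\beta$ and $q=k\sin\beta$,*

$$
(x,p_x,p_z)=(q\sin t,\ q\cos t,\ p-t)+O(\sigma/p_*),\qquad z=pt-\tfrac12t^2+O(\sigma). \tag{10}
$$

*For real angles, the position estimates hold on all of $0<t\le3p_*/2$. This arc contains no further pericenter, and it avoids the negative $z$ axis after $\tau=\tau_0$.*

*Proof.* For complex data, a bar means replacing $i$ by $-i$ without conjugating the coordinates, and $r=\sqrt{Z\bar Z}$. Each estimate below is made together with its barred version. Write $V^0=dZ^0/dt$.

*Step 1: $|\tau|\le\tau_0$.* Equation (3) gives

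$$
\eta=\sqrt\ell\,e^{\tau+i\beta/2}\big(1+O(\ell/k^2)\big),\qquad \xi=-\sqrt\ell\,e^{-\tau+i\alpha/2}\big(1+O(\ell/k^2)\big). \tag{11}
$$

The elapsed physical time is holomorphic in the angles and is $O(\ell/k)$. We reset the clock so that $\tau=\tau_0$ occurs at the real time $t_0=\ell_*e^{2\tau_0}/(2k)$, where $\ell_*=\ell(\alpha_*,\beta_*)$. This shift changes the right sides of (10) by $O(\ell)$, which is within the stated errors by (8).

At $t_0$, Eqs. (4) and (11) give $Z-Z^0=O(\ell)$ and $\hat V-V^0=O(\ell/k)$. Moreover, $|Z-Z^0|/(kt_0)$ is as small as we wish if $\tau_0$ is large and $c,\Delta_0$ are small.

*Step 2: $t_0\le t\le t_1:=1/100$.* Assume for the moment that

$$
\Big|\frac{Z}{kte^{i\beta_*}}-1\Big|\le\frac1{10},\qquad \Big|\frac V{ke^{i\beta_*}}-1\Big|\le\frac1{10}. \tag{12}
$$

Then $|\bar G|\ge k^2t$ and $|\overline{\nabla W}/U|\lesssim kt+k^2t^2$. By (4), the pair $(Z,\hat V)$ solves the linear $\mu=0$ equations with forcing $O(\varepsilon/(kt))$. The forcing contributes $O((\varepsilon/k)\log(t/t_0))$ to the solution. With constants independent of $\tau_0$, Eq. (8) gives

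$$\frac\varepsilon k\log\frac t{t_0}\le\frac{\varepsilon t}{kt_0}\lesssim e^{-2\tau_0}kt,\qquad |V-\hat V|\lesssim\frac{\varepsilon}{kt_0}\lesssim e^{-2\tau_0}k .$$

The pair $(Z^0,V^0)$ satisfies (12) with $1/50$ in place of $1/10$. Hence (12) holds strictly, and by continuity it persists up to $t_1$. Since $\log(t_1/t_0)\lesssim\log(2+k/\varepsilon)$, both $Z-Z^0$ and $\hat V-V^0$ are $O(\sigma/p_*)$. At $t_1$ we also have $V-\hat V=O(\varepsilon/k)$.

*Step 3: $t_1\le t\le3p_*/2$.* Let $Z_*$ denote $Z^0$ at $\beta=\beta_*$. Its height is at least $p_*t/4$, so $|Z_*|^2\gtrsim p_*^2t^2+k^2\sin^2t$. As long as $|Z-Z_*|\le|Z_*|/10$, the total Coulomb impulse is at most a constant times

$$
\mu\sum_{1\le j\le p_*+1}\int_0^\pi\frac{dt}{p_*^2j^2+k^2\sin^2t}\le\sum_{1\le j\le p_*+1}\frac{\pi\mu}{p_*jk}\lesssim\frac\sigma{p_*}.
$$

Variation of constants gives (10), with error $O(\sigma(1+t)/p_*)$ in $z$. Since $Z^0-Z_*=O(ct)$, the assumed bound holds strictly and persists.

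A further complex time increment of size $O(c/k)$ moves $Z$ by $O(c)$ and adds an impulse $O(\varepsilon/p_*^4)$. This gives the holomorphic extension.

For real angles, $r$ increases up to $t_1$ by (7) and (12). The negative axis is excluded on $[t_0,t_1]$ by (12). After $t_1$ we have $z>R$. ∎

## V. Symbolic Dynamics of the Trapped Set

Let $I_a$ be the closed interval of half-width $c\delta/(4k)$ about $\theta_a$. These intervals are disjoint. Let $I$ be their union, and let $P$ be the map from one pericenter to the next. We first construct one branch of $P$ for each closed orbit. We then show that trapped orbits use only these branches.

### A. Branches of the return map

**Lemma 2.** *For each $a$ there is an analytic map $F_a:I\times I\to I_a\times I_{a'}$ such that $(\beta,\alpha')=F_a(\alpha,\beta')$ implies $P(\alpha,\beta)=(\alpha',\beta')$. The flight time is $2p_a+O(\delta^2\Delta/k)$, and*

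$$
F_a=(\theta_a,\theta_{a'})+O(\delta\Delta/k),\qquad DF_a=O(\delta\Delta),\qquad
\frac{\partial\beta}{\partial\beta'}=-\frac{\varpi(\alpha',\beta')}{d_a}\big(1+O(\Delta)\big). \tag{13}
$$

*Proof.* Time reversal exchanges the two angles of a pericenter. We therefore compare $X(t;\alpha,\beta)$ with $X(t;\beta',\alpha')$, and mark the components of the latter with primes. In particular $p'=k\cos\alpha'$ and $q'=k\sin\alpha'$.

The two arcs join if $x=x'$, $p_x=-p_x'$, $z=z'$, and $p_z=-p_z'$. By Lemma 1 these four conditions have the form

$$
\begin{aligned}
&\text{(i)}\ \ (q-q')\sin t=O(\sigma/p_a), &&\text{(ii)}\ \ (q+q')\cos t=O(\sigma/p_a),\\
&\text{(iii)}\ \ p-p'=O(\sigma/p_a), &&\text{(iv)}\ \ p+p'-2t=O(\sigma/p_a),
\end{aligned}\tag{14}
$$

with holomorphic right sides. The unknown is

$$y=\big(k(\beta-\theta_a),\ k(\alpha'-\theta_{a'}),\ k(t-p_a)/\delta\big)$$

in the complex polydisk $|y_i|<c\delta/2$. The parameters $\alpha,\beta'$ range over complex disks of radius $c/k$ about the angles $\theta_b$. We solve three of the equations and recover the fourth from energy conservation.

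*Case $a\ne0$.* Use (iii), (iv), and either (i) if $a$ is even or (ii) if $a$ is odd. In this last equation the factor $q\mp q'$ has modulus at least $|q_a|$. Dividing by it gives $t-p_a=O(\sigma/(p_a|q_a|))$. Then (iii) and (iv) give $p-p_a=O(\sigma/(p_a\delta))$, and the same for $p'$.

On the polydisk, $p-p_a=-(q_a/k)\,y_1(1+O(c))$, and similarly for $p'$. By (5), the three equations are therefore equivalent to

$$
y=f(y;\alpha,\beta'),\qquad f\text{ holomorphic},\qquad f=O(\sigma/\delta^2)=O(\delta\Delta). \tag{15}
$$

*Case $a=0$.* Use (i), (ii), and (iv). On the polydisk, $|\sin t|\gtrsim\delta^2/k$ and $|\cos t|\gtrsim\delta^2/k$. So (i) and (ii) become $y_j=f_j=O(\sigma/\delta^2)$ for $j=1,2$. Substituting these into $p-k=O(y_1^2/k)$ and $p'-k=O(y_2^2/k)$ turns (iv) into $y_3=O(\sigma^2/\delta^5+\sigma/\delta)$. This is again of the form (15).

*Solution.* By Cauchy's estimate, $f$ is a contraction of the polydisk of half the radius, which contains its range. Hence (15) has exactly one solution. It is holomorphic in the parameters and real when they are real. Cauchy's estimate in the parameters gives $DF_a=O(\delta\Delta)$.

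*The fourth equation.* For real parameters, the two states have equal energy.

- For $a=0$, this gives $z=z'$, since $z-\mu/r$ increases with $z>0$.
- For even $a\ne0$, it gives $p_x^2=p_x'^2$.
- For odd $a$, it gives $x^2=x'^2$, since $x^2/2-\mu/r$ increases with $x^2$.

In the last two cases, (10) and $|q_a|\ge\delta$ fix the required sign. By Lemma 1 there is no intermediate pericenter.

*The derivative $\partial\beta/\partial\beta'$.* Let $Y$ be the state at time $t$ before the pericenter $(\alpha',\beta')$. Differentiate $X=Y$ with respect to $\beta'$, and pair the result with $Y_{\alpha'}$ using $\Omega$. The flow direction is in the kernel of $\Omega$ on the energy surface, and the flow preserves $\Omega$. Hence

$$\Omega(Y_{\alpha'},X_\beta)\,\frac{\partial\beta}{\partial\beta'}=\Omega(Y_{\alpha'},Y_{\beta'})=\varpi(\alpha',\beta').$$

Differentiating (10) in an angle multiplies its errors by $O(k)$. Therefore

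$$-\Omega(Y_{\alpha'},X_\beta)=pp'\sin2t+2tqq'+O\big(k\sigma(1+|q_a|)+k^2\sigma^2/p_a\big).$$

By (5), the error is $O(\delta\Delta D_a)$. By (5) and (15), the first two terms sum to $d_a(1+O(\Delta))$. ∎

### B. Completeness of the partition

**Lemma 3.** *Every trapped orbit has a bi-infinite sequence of pericenters. Each consecutive pair is related by one of the maps $F_a$.*

*Proof.* We first show that on any arc of duration $T$ in $r\ge R$,

$$
\int\frac{\mu}{r^2}\,dt\lesssim\frac\varepsilon R(1+T). \tag{16}
$$

On each component of the arc in $r\le k/5$, Eq. (7) gives $r^2\ge R^2+k^2(t-t_m)^2/2$, where $t_m$ minimizes $r$. Such a component contributes $O(\varepsilon/R)$. The speed in the annulus $k/10\le r\le k/5$ is below $2k$, so a complete component that reaches $r<k/10$ lasts at least $1/10$. There are therefore $O(1+T)$ components that reach $r<k/10$. Elsewhere the force is $O(\varepsilon)$. This proves (16).

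By (16), $|p_z|$ grows linearly on any half-orbit that stays in $r\ge R$. So a trapped orbit enters the disk $r<R$ infinitely often in both time directions.

*All its pericenters are admissible.* Consider an excursion of duration $T$ between two visits to the disk. By (7) it reaches $r=k/5$, so $T\ge1/10$. Integrating the $z$ equation twice shows that, at the start of the excursion,

$$p_z\ge\frac T2-\frac{2R}T-O\Big(\frac\varepsilon R(1+T)\Big)\ge\frac1{25}.$$

On the outgoing leg from the preceding pericenter to $r=R$, we have $|\xi|\le|\eta|=O(\sqrt R)$. Hence $(\log\eta)_\tau=1+O(|\eta|^2/k^2)$. Since $|\eta|$ grows exponentially, integration gives

$$
\log\eta^2=\log\ell+i\beta+2\tau+O(|\eta|^2/k^2). \tag{17}
$$

At $r=R$ we have $|G|\ge kR$. Equations (4) and (17) then give $V=ke^{i\beta}+O(R+\varepsilon/R)$. Thus $k\cos\beta\ge1/30$. Time reversal gives the same bound for $\alpha$.

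*Matching.* Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be consecutive pericenters. Lemma 1 gives a zero of $p_z$ at time $p+O(\sigma/p)$ and height $p^2/2+O(\sigma)$. By (16), any other zero on the excursion would lie within time $O(\varepsilon/R)$ of this one. There $z>0$ and $\dot p_z\le-1$, so the zero is unique.

The same argument applied backward from $(\alpha',\beta')$ finds the same zero. Hence $p'^2=p^2+O(\sigma)$, and half the flight time is $t=p+O(\sigma/p)$. At the midpoint of the flight, all four equations (14) hold with $p$ in place of $p_a$. Combining (i) and (ii),

$$q\sin2t=O(\sigma/p),\qquad q'\sin 2t=O(\sigma/p).$$

Suppose $|q|<\delta/2$. Then $t^2=k^2-q^2+O(\sigma)$ differs from every $(n\pi/2)^2$ by at least $\delta^2/2$. So $|\sin2t|\gtrsim\delta^2/k$. It follows that $q,q'=O(\delta\Delta)$ and $t-k=O(\delta^2\Delta/k)$. The excursion lies in the polydisk for $a=0$.

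Suppose $|q|\ge\delta/2$. Then $p|q|\gtrsim k\delta$, so $t=n\pi/2+O(\delta^2\Delta/k)$ for some $n\ge1$. Both $q^2$ and $q'^2$ then equal $k^2-(n\pi/2)^2+O(\delta^2\Delta)$. This forces $n\le N$, and it places $(p,|q|)$ and $(p',|q'|)$ within $O(\delta\Delta)$ of $(p_n,q_n)$. Equation (i) or (ii) fixes the relative sign of $q$ and $q'$. The excursion lies in the polydisk for $a=n\operatorname{sgn}q$.

This holds for every excursion, so all the angles lie in $I$. The uniqueness of the solution of (15) completes the proof. ∎

### C. The full shift

**Theorem 1.** *Under (H), the trapped set is uniformly hyperbolic, and $\mathcal M$ restricted to it is topologically conjugate to the full shift on $2N+1$ symbols. The cycle of $P$ with itinerary $a_1\dots a_n$ has an expanding multiplier $\lambda$ satisfying*

$$
|\lambda|^{-1}=e^{O(n\Delta)}\prod_{j=1}^nA_{a_j'\,a_{j+1}},\qquad a_{n+1}=a_1. \tag{18}
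$$

*Proof.* Given a sequence $(a_j)_{j\in\mathbb Z}$, consider the equations

$$(\beta_j,\alpha_{j+1})=F_{a_j}(\alpha_j,\beta_{j+1}).$$

By (13) they define a contraction of $\prod_jI_{a_j}\times I_{a_j'}$ in the supremum norm. So each itinerary determines exactly one orbit. On this orbit $z\ge-O(\sigma)$, which is strictly above the scaled escape boundary $z=-\sqrt\mu$. The orbit is therefore trapped.

The resulting coding is injective because the $I_a$ are disjoint, and it is onto by Lemma 3. Itineraries that agree for $|j|\le n$ give pericenters that are exponentially close in $n$. Thus the coding is a homeomorphism, and it conjugates the shift to $P$.

If a tangent vector has $|d\alpha|\le|d\beta|$, then (13) gives

$$d\beta'=(1+O(\Delta))\,\frac{d\beta}{\partial\beta/\partial\beta'},\qquad |d\alpha'|\lesssim\Delta|d\beta'| .$$

This cone is invariant and uniformly expanded. Time reversal gives the stable cone. Multiplying the expansion factors around a cycle, and using (9) and (13), proves (18).

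It remains to pass from $P$ to $\mathcal M$. By (11), $u$ changes sign and has positive derivative on $|\tau|\le\tau_0$. By Lemma 1 it has no other zeros. So each pericenter corresponds to exactly one transverse crossing of $u=0$.

The map $\mathcal M$ is the return map to this section composed with the mirror $x\mapsto-x$. The mirror acts on symbols by $a\mapsto-a$. The recoding $a_j\mapsto(-1)^ja_j$ therefore conjugates $\mathcal M$ to the shift. ∎

## VI. Escape Rates from the Periodic Orbit Sum

We use the following result of Bowen and Ruelle [11]. Near a basic hyperbolic set of a $C^2$ map or flow, the surviving volume decays at the rate given by minus the topological pressure of $-\log J^u$, where $J^u$ is the unstable Jacobian. For our full shift, define

$$
\mathcal P(g)=\lim_{n\to\infty}\frac1n\log\sum_{\operatorname{Fix}P^n}\frac{e^{gT}}{|\lambda|},
$$

where $T$ is the duration of the $n$ steps in the time $\tau$. The local rate per iterate is then $-\mathcal P(0)$, and the local rate per unit $\tau$ is the zero of $\mathcal P$.

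These local rates equal those defined in Sect. II. Indeed, by compactness, a surviving orbit segment lies in any given neighborhood of the trapped set, except for initial and final pieces of bounded duration. Those pieces contain boundedly many zeros of $u$, because $u$ solves a linear second-order equation with a bounded coefficient. The flow and the map preserve volume and area, so the pieces do not affect the rates.

Write $\operatorname{spr}$ for the spectral radius.

**Theorem 2.** *Under (H),*

$$
\gamma_d=-\log\operatorname{spr}A+O(\Delta),\qquad \operatorname{spr}A=\frac{8\varepsilon}{\pi^3}\Big(\kappa+O\Big(\frac1{k\delta^2}\Big)\Big), \tag{19}
$$

*where $0.2842<\kappa<0.2848$. In the original time $s$,*

$$
\gamma=\sqrt{2E}\;g_0\,\big(1+O(\sqrt\Delta)\big), \tag{20}
$$

*where $g_0$ is the unique solution of $\operatorname{spr}\big(A_{ab}e^{g_0S_{ab}}\big)=1$.*

*Proof. The discrete rate.* By (18), $\mathcal P(0)=\log\operatorname{spr}(A_{a'b})+O(\Delta)$. The Perron vector of $A$ is even under $a\mapsto-a$. It is therefore also a positive eigenvector of $(A_{a'b})$, with the same eigenvalue. This proves the first formula in (19).

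*The spectral radius.* On even vectors, the entries of $A$ with $n,m\ge1$ are

$$
A_{nm}+A_{n,-m}=\frac{8\varepsilon}{\pi^3}\,\frac{\nu^2+nm}{\sqrt{(\nu^2-n^2)(\nu^2-m^2)}}\,K_{nm}. \tag{21}
$$

This follows from $(k^2+p_np_m)^2-q_n^2q_m^2=k^2(p_n+p_m)^2$ and $D_n=\pi^3n(\nu^2-n^2)/4$.

We compare with $K$ in the Hilbert–Schmidt norm. For $n,m\le\nu/2$, the middle factor in (21) is $1+O((n+m)^2/\nu^2)$. This changes $K$ by $O(1/\nu)$. The part of $K$ outside this block also has norm $O(1/\nu)$.

If $a=0$ or $|a|>\nu/2$, then $|\theta_a|<\pi/3$, so $A_{ab}\lesssim\varepsilon(D_aD_b)^{-1/2}$ for all $b$. These entries together have norm at most a constant times $\varepsilon\sum_aD_a^{-1}\lesssim\varepsilon/(k\delta^2)$. This proves the second formula in (19).

*The constant.* The matrix $K$ is positive semidefinite, because $(n+m)^{-2}=\int_0^\infty te^{-(n+m)t}dt$. Using Euler's formula for double zeta values,

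$$\operatorname{tr}K=\tfrac14\zeta(3)=0.30051\ldots,\qquad \operatorname{tr}K^2=\tfrac32\zeta(6)-\zeta(3)^2=0.08107\ldots$$

The stated bounds follow from $\kappa\ge\operatorname{tr}K^2/\operatorname{tr}K$ and

$$\kappa^2\le\operatorname{tr}K^2\le\kappa^2+(\operatorname{tr}K-\kappa)^2 .$$

*The continuous rate.* We compute the $\tau$-time from a pericenter to the midpoint of the next excursion, whose symbol we call $a$.

At $t_2=\sqrt\sigma/k$, Step 2 of Lemma 1 gives $Z=kt_2e^{i\beta}(1+O(\sqrt\sigma))$ and $V=ke^{i\beta}(1+O(\sqrt\sigma))$. From $kU\eta=rV+kZ$ we get $|\eta|^2=2kt_2(1+O(\sqrt\sigma))$. By (17), at that moment

$$2\tau=\log(2kt_2/\ell)+O(\sqrt\sigma).$$

From $t_2$ to the midpoint, Eqs. (10) and (13) give $r=r_a(1+O(\sqrt\Delta))$. Since $d\tau=k\,dt/(2r)$, the total time is

$$\tfrac12\big[\log(2k/\ell)+J_a\big]\big(1+O(\sqrt\Delta)\big).$$

By (8), the time from the midpoint of an excursion $a$ to the midpoint of a following excursion $b$ is then $S_{a'b}(1+O(\sqrt\Delta))$.

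Let $\mathcal P_0(g)=\log\operatorname{spr}(A_{ab}e^{gS_{ab}})$. The evenness argument again removes the primes. For $g\ge0$ and some constant $C$ we obtain

$$\mathcal P_0\big((1-C\sqrt\Delta)g\big)-C\Delta\le\mathcal P(g)\le\mathcal P_0\big((1+C\sqrt\Delta)g\big)+C\Delta .$$

The function $\mathcal P_0$ is convex and increasing, and $\mathcal P_0(0)\le-1$ by (19). Hence $\mathcal P_0((1+h)g_0)\ge h$ and $\mathcal P_0((1-h)g_0)\le-h$ for $0<h<1$. The zero of $\mathcal P$ is therefore $g_0(1+O(\sqrt\Delta))$. Converting from $\tau$ to $s$ gives (20). ∎

## VII. Hyperbolic Plateaus at Fixed Magnetic Field

We return to the units of Eq. (2). The uphill orbit $v=0$ is an exact periodic orbit at every energy. Let $\lambda_0$ be its multiplier of largest modulus, and let $s_0$ be its return time. Whether or not the trapped set is hyperbolic,

$$
0\le\gamma_d\le2\log|\lambda_0|,\qquad 0\le\gamma\le\frac{2\log|\lambda_0|}{s_0}. \tag{22}
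$$

To see this, take any $L>|\lambda_0|$. In a suitable norm, $\mathcal M$ has Lipschitz constant at most $L$ near the fixed point. A disk of radius proportional to $L^{-n}$ then survives $n$ returns, with return times arbitrarily close to $s_0$. Its area is proportional to $L^{-2n}$.

**Theorem 3.** *Fix $B>0$. There are constants $C_B$ and $N_B$ such that, for every $N\ge N_B$, Theorems 1 and 2 and Eq. (1) hold on the interval*

$$
E_N+C_B\Big(\frac{\log N}N\Big)^{2/3}\le E\le E_{N+1}-C_B\Big(\frac{\log N}N\Big)^{2/3}.
$$

*The constant in Eq. (1) depends only on $B$. The gap between two consecutive intervals contains an open interval on which the uphill orbit is elliptic and $\gamma=\gamma_d=0$.*

*Proof.* We have $k^2-(n\pi/2)^2=\tfrac12B^2(E-E_n)$, so $\delta^2$ is comparable to $d$. On $[E_N,E_{N+1}]$ we have $\sigma=O(\log N/N)$. Hence (H) holds on the stated interval when $C_B$ and $N_B$ are large. Equation (1) follows from (19), since $\Delta$ and $1/(k\delta^2)$ are both $O(d^{-3/2}E^{-1/2}\log E)$, and the latter tends to zero.

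By (9) and (13), the multiplier of the uphill orbit under $P$ is

$$-\frac{2k^2\sin2k}{\varepsilon}\big(1+O(\Delta)\big).$$

Its sign on the $N$th interval is $(-1)^{N+1}$. The trace of the monodromy matrix is continuous in $E$, so it passes through $(-2,2)$ in every gap. There $|\lambda_0|=1$, and (22) shows that both rates vanish. ∎

The plateaus have lengths of order $N$, while the lengths of the gaps tend to zero. As $E\to\infty$ at fixed $B$, the rate $\gamma_d$ is unbounded but returns to zero infinitely often.

## VIII. The Top of the Three-Symbol Plateau at $B=3.5$

The same loss of instability occurs at the parameters of Ref. [5]. This section does not use (H).

**Theorem 4.** *Let $B=3.5$. There is an energy $E_*\in(1,1.25)$ at which the uphill fixed point of $\mathcal M$ has multiplier $-1$. Both escape rates vanish at $E_*$, and both are $O(|E-E_*|^{1/2})$ near it.*

*Proof.* On the uphill orbit put $w=u^2$. Then

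$$u_s^2=4+2Ew-w^2,\qquad 0\le w\le E+\sqrt{E^2+4}.$$

Transverse variations satisfy $\mathcal Hv=0$, where

$$\mathcal H=-\frac{d^2}{ds^2}+2E-\frac{49}{16}w^2 .$$

Consider $\mathcal H$ between the nucleus $s=0$ and the turning point $s=s_0/2$, with boundary conditions $v_s(0)=0$ and $v(s_0/2)=0$. Its lowest eigenvalue $e(E)$ is continuous in $E$.

For any polynomial $g$, the function $u_s\,g(w)$ satisfies these boundary conditions. Direct differentiation gives $\mathcal H(u_sg)=-u_s\,\mathcal Lg$, where

$$\mathcal Lg=4w(4+2Ew-w^2)g''+(8+16Ew-14w^2)g'+\big(\tfrac{49}{16}w^2-6w\big)g .$$

Following Barta [12], we pair this identity with the positive ground state. If $g>0$ and $\mathcal Lg$ has a fixed sign for $w>0$, then $e(E)$ has the opposite sign. All decimals below are exact.

*At $E=1$,* we have $w<3.25$. Take $g=1+0.05w^2-0.003w^3$, and put $y=w-2$. Then

$$-\frac{\mathcal Lg}{w}=0.141+0.314y+0.39375y^2-0.295625y^3+0.0091875y^4 .$$

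For $y\le0$ this is positive: the first three terms form a quadratic with negative discriminant, and the others are nonnegative. For $0\le y\le1.25$ it is positive because $0.295625\,y<0.39375$. Hence $e(1)>0$.

*At $E=1.25$,* we have $w<4$. Take $g=1+0.08w+0.04w^2-0.003w^3$. Then

$$\mathcal Lg=(0.8-1.55w+0.5w^2)^2+w^2\big(0.3-0.245w+0.0885w^2-0.0091875w^3\big).$$

The last bracket is at least $0.3-0.245w+0.05175w^2$, which has negative discriminant. Hence $e(1.25)<0$.

It follows that $e(E_*)=0$ for some $E_*\in(1,1.25)$. The corresponding solution of $\mathcal Hv=0$ is even about $0$ and odd about $s_0/2$. Therefore $v(s+s_0)=-v(s)$, and the multiplier is $-1$.

The trace of the monodromy matrix is smooth in $E$, so $\log|\lambda_0|=O(|E-E_*|^{1/2})$. Equation (22) completes the proof. ∎

Reference [5] places the top of the upper plateau at $E=1.35\pm0.05$ and tentatively attributes the fall of the rate to a cubic tangency. Theorem 4 shows that, for the Hamiltonian (2), a plateau containing $E=1$ must end below $1.25$. It also shows that the uphill orbit alone forces the rate to zero. It does not exclude a tangency at a still lower energy.

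## IX. Conclusion

At every magnetic field, hydrogen in parallel fields has an infinite sequence of hyperbolic plateaus, with topological entropies $\log(2N+1)$. On each plateau, all trapped orbits are classified, and the sum over all periodic orbits reduces to the matrices (6) with a controlled error. The discrete rate obeys the closed formula (1). Between plateaus the uphill orbit becomes elliptic and exponential decay ceases. The same orbit drives the rate to zero at $B=3.5$ below $E=1.25$.

The constant $\Delta_0$ is absolute, but we have not evaluated it. A proof of hyperbolicity on the two low-energy plateaus of Ref. [5] remains open.
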